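\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\hd}[1]{\par\medskip\noindent\textit{#1}}

\title{Non-convex Polyhedra, Dihedral Angles\\ and the Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Minkowski's inequality between total absolute mean curvature and area, with the {\it sharp constant}, for {\it all closed polyhedral hypersurfaces} in $\R^n$, $n\geq 4$. It remains true when each exterior dihedral angle $\theta$ is replaced by an explicit {\it smaller} quantity, which tends to the chord $2\sin\frac\theta2$ as $n\to\infty$. The corresponding question for smooth hypersurfaces is not resolved here.
\end{abstract}

\tableofcontents

\section{Exterior Angles, Reduced Angles and the $\omega$-Inequality}

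Let $m\geq 3$. We write $|\cdot|$ for the volume of the appropriate dimension, and $s_m=|S^m|$, $b_m=|B^m|$ for the volumes of the unit sphere and the unit ball.

A {\it closed polyhedral hypersurface} $Y$ in $\R^{m+1}$ is a non-empty finite family of $m$-dimensional convex polytopes $F\subset\R^{m+1}$, called {\it faces}, together with a division of all the $(m-1)$-dimensional sides of these faces into pairs, such that the two sides in each pair coincide as subsets of $\R^{m+1}$. Such a pair, as well as the underlying $(m-1)$-polytope, is called a {\it ridge} $R$.

The faces may cross or overlap, and $Y$ need not be connected or orientable. The main example is the boundary of an arbitrary finite union of $(m+1)$-dimensional convex polytopes. One subdivides this boundary by the hyperplanes of all the facets and pairs the cells which bound a common interior wedge.

\hd{Exterior Angles and Total Curvature.} If $F_1,F_2$ are the faces at a ridge $R$, let $\eta_i$ be the unit vector which is parallel to $F_i$, normal to $R$ and directed out of $F_i$. The {\it exterior angle}
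$$\theta_R=\angle(\eta_1,-\eta_2)\in[0,\pi]$$
is the absolute value of the difference between $\pi$ and the dihedral angle. Let
$$A(Y)=\sum_F|F|\qquad\mbox{and}\qquad M(Y)=\sum_R|R|\,\theta_R .$$
A thin cylindrical strip which rounds off $R$ has $\int|H|=|R|\theta_R$, where $H$ is the sum of the principal curvatures. Thus $M(Y)$ is the polyhedral {\it total absolute mean curvature}.

\hd{Reduced Angles.} Let
$$G(\alpha)=G_m(\alpha)=\left(m\int_0^\alpha\frac{2\sin^{m-1}\beta}{1+\cos\beta}\,d\beta\right)^{1/m},\qquad 0\leq\alpha\leq\frac\pi2,$$
and define the {\it reduced angle} by
$$\omega_m(\theta)=2G_m(\theta/2),\qquad 0\leq\theta\leq\pi .$$
For instance, $\omega_3(\theta)=\big(24(\theta-2\sin\frac\theta2)\big)^{1/3}$. We check in section 3 that
\begin{equation}\label{om}
\omega_m(\theta)\leq\theta-\frac{\theta^3}{256}
\qquad\mbox{and}\qquad
2\sin\frac\theta2\leq\omega_m(\theta)\leq\Big(\frac{s_m}{b_m}\Big)^{1/m}\,2\sin\frac\theta2 ,
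\end{equation}
where $(s_m/b_m)^{1/m}\leq(2m)^{1/m}\to1$ as $m\to\infty$.

\st{1.A. Reduced Angle Theorem.} {\it Every closed polyhedral hypersurface $Y$ in $\R^{m+1}$, $m\geq3$, satisfies}
$$\sum_R|R|\,\omega_m(\theta_R)\ \geq\ m\,s_m^{1/m}A(Y)^{\frac{m-1}{m}} .$$

The right hand side is the total mean curvature of the round sphere of area $A(Y)$. The theorem is derived in section 5 from the two statements 2.A and 2.B of section 2. Together with (\ref{om}) it gives the following.

\st{1.B. Corollary: Polyhedral Minkowski Inequality.} {\it For all $Y$ as above,}
$$M(Y)-m\,s_m^{1/m}A(Y)^{\frac{m-1}{m}}\ \geq\ \frac1{256}\sum_R|R|\,\theta_R^3\ >\ 0 .$$

(The last sum is positive because, by 1.A, the angles cannot all vanish.) In particular, if $M(Y)$ exceeds the spherical value by a factor at most $1+\delta$, then the ridges with $\theta_R\geq\theta_0>0$ contribute at most the fraction $256\,\delta/\theta_0^2$ of $M(Y)$.

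\subsection{Spheres, Doubled Discs and Cavities}

\hd{Spherical Example.} If convex polytopes converge to a ball, then the quantities $A$ and $M$ of their boundaries converge to the area and the total mean curvature of the sphere, since both are multiples of intrinsic volumes [Sch2014, Section 4.2]. As $\omega_m(\theta)\leq\theta$, {\it the constant $m\,s_m^{1/m}$ is optimal} in 1.A and in 1.B.

\hd{Doubled Disc Example.} Two copies of a convex polytope $Q\subset\R^m$, paired along their sides, form a closed polyhedral hypersurface with all $\theta_R=\pi$. By letting $Q$ tend to $B^m$ one sees that every function $w$ which can replace $\omega_m$ in 1.A has
$$w(\pi)\geq2\Big(\frac{s_m}{2b_m}\Big)^{1/m}>2 .$$
Thus {\it the chord $2\sin\frac\theta2$ itself is not admissible in any dimension}, while the value $\omega_m(\pi)$ is optimal up to the factor $2^{1/m}$.

\hd{Cavity Example.} The reflex ridges cannot be left out of the sums. Removing many thin parallel boxes from the interior of a cube makes the area arbitrarily large and adds only reflex ridges.

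\section{Mean Convexity, Transport to the Sphere and the Field $V$}

Minkowski's inequality for smooth closed convex hypersurfaces $Y\subset\R^{m+1}$ reads
\begin{equation}\label{mink}
\int_Y|H|\ \geq\ m\,s_m^{1/m}|Y|^{\frac{m-1}{m}} .
\end{equation}
It was extended to star-shaped mean convex $Y$ by Guan and Li [GL2009] and to outward minimizing $Y$ by Huisken (see [GL2009], [AFM2022]). For the boundary of a general smooth domain, (\ref{mink}) holds with $|Y|$ replaced by the least area of an enclosing hypersurface [AFM2022], which may be much smaller than $|Y|$.

For $m=2$, the question whether (\ref{mink}) needs any assumption at all was raised in [DHMT2016]. The inequality has just been proved for all smooth closed embedded surfaces, independently in [LL2026], [FM2026] and [LW2026]. Fogagnolo and Mazzieri explain in [FM2026] why their argument, which bounds the circumradius by the total mean curvature, does not carry over to $m\geq3$. They list (\ref{mink}) in these dimensions as open, even for mean convex $Y$. {\it Corollary 1.B settles the polyhedral case of this question.}

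What has been available for general $Y$ and $m\geq3$ is Brendle's inequality [Br2021], which has $b_m$ in the place of $s_m$. It applies to polyhedra through its extension to varifolds [Ts2026], [Sa2026]. In $\R^4$ its constant is $(2/3\pi)^{1/3}\approx0.6$ times the sharp one. For polyhedral surfaces, the functional $M$ was studied by integral geometric methods in [SS1994]. I am not aware of an earlier inequality with the constant of (\ref{mink}) and with reduced angles, even for convex polytopes.

\hd{Notation on a Hyperplane.} Let $\varphi$ be a convex $1$-Lipschitz function on $\R^{m+1}$, let $L$ be a hyperplane with a unit normal $\nu$, and let $u=\varphi|_L$. Almost everywhere on $L$ we have the gradient, the Alexandrov Hessian and a number $t\in[0,1]$,
$$p=\nabla u,\qquad B=D^2u\geq0,\qquad t=\sqrt{1-|p|^2}.$$
Every subgradient of $\varphi$ at such a point projects to $p$. So the only possible {\it unit} subgradients are
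$$\xi_\pm=p\pm t\nu .$$

\st{2.A. Transport Theorem.} {\sf Let $Y$ be a closed polyhedral hypersurface with $A(Y)=s_m$. Then there is a convex $1$-Lipschitz function $\varphi$ on $\R^{m+1}$ which has a unit subgradient at every point and satisfies
$$t>0\qquad\mbox{and}\qquad\det B\geq\frac{t(1+t)}2$$
almost everywhere on every face of $Y$.}

\medskip
This is proved in section 4, by transporting the area of $Y$ to that of $S^m$. If each point of $Y$ had a single destination, we would get $\det B\geq t$. But a point may be sent to both $\xi_+$ and $\xi_-$, and a priori this gives only $\det B\geq t/2$, which loses the sharp constant. The factor $1+t$ comes from the fact that $Y$ separates the space.

\hd{The Field $V$.} For a vector $p$ with $|p|=\sin\alpha\leq1$, $0\leq\alpha\leq\frac\pi2$, let
$$V(p)=G(\alpha)\frac p{|p|},\qquad V(0)=0 .$$
The function $G$ is chosen so that $V(\nabla u)$ has divergence at least $m$ on the faces. The second ingredient of 1.A bounds the flux of this field into a ridge.

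\st{2.B. Ridge Flux Lemma.} {\sf Let $F_1,F_2$ be the faces at a ridge $R$, let $\xi\in S^m$ and let $p_1,p_2$ be the components of $\xi$ parallel to $F_1,F_2$. Then}
$$V(p_1)\cdot\eta_1+V(p_2)\cdot\eta_2\ \leq\ \omega_m(\theta_R).$$

\hd{Remark on the Sources.} The combination of mass transport, the arithmetic--geometric mean inequality and the divergence theorem comes from Gromov's proof of the isoperimetric inequality [Gr1986]. It was applied to submanifolds by Castillon [Ca2010], Chang and Wang [CW2013], and Brendle and Eichmair [BE2023]. That transport between hypersurfaces may be two-valued was observed by Gangbo and McCann [GM2000].

\section{Rounding the Ridges and the Flux of $V$}

\st{3.A. Concavity Lemma.} {\sf The function $G$ is increasing and concave on $[0,\frac\pi2]$. The ratio $G(\alpha)/\sin\alpha$ is increasing and at least $1$. The bounds (\ref{om}) hold.}

\hd{Proof.} We have $G^m=m\int_0^\alpha q^{m-1}$, where
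$$q(\beta)=\Big(2\sin\frac\beta2\Big)^{\frac2{m-1}}(\sin\beta)^{\frac{m-3}{m-1}} .$$
Since $m\geq3$, this is a weighted geometric mean of concave functions, so it is concave. Therefore
$$q(\alpha)^m=m\int_0^\alpha q^{m-1}q'\ \geq\ q'(\alpha)\,G(\alpha)^m .$$
As $G'=(q/G)^{m-1}$, this says that $q'/q\leq G'/G$. Hence $q/G$ is non-increasing, and so is $G'$.

Next,
$$G(\alpha)^m=\int_0^\alpha\frac2{\cos\beta\,(1+\cos\beta)}\,d(\sin^m\beta).$$
Thus $(G(\alpha)/\sin\alpha)^m$ is a running average of an increasing function which is $\geq1$, and the second claim follows. Since
$$G(\pi/2)^m\leq2m\int_0^{\pi/2}\sin^{m-1}\beta\,d\beta=\frac{s_m}{b_m}\leq2m,$$
we also obtain the two-sided bound in (\ref{om}).

Finally, $G_3(\alpha)\geq\sin\alpha$ gives
$$G_3^{m-1}G_3'\geq\sin^{m-3}\alpha\cdot G_3^2G_3'=G_m^{m-1}G_m',$$
so that $G_m\leq G_3$. For $\alpha\leq\frac\pi2$,
$$G_3(\alpha)^3=6(\alpha-\sin\alpha)\leq\alpha^3\Big(1-\frac{\alpha^2}{20}+\frac{\alpha^4}{840}\Big)\leq\alpha^3\Big(1-\frac{3\alpha^2}{64}\Big).$$
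Hence $G_m(\alpha)\leq\alpha-\alpha^3/64$, which is the first bound in (\ref{om}). QED.

\medskip
Regard $V$ as a map defined on the unit ball of a Euclidean $m$-space. It is continuous on the closed ball. It is smooth on the open ball, because $G(\alpha)/\alpha$ extends to a positive even analytic function near $0$. Its derivative $DV(p)$ is symmetric, with the eigenvalue $G'(\alpha)/\cos\alpha$ in the direction of $p$ and the eigenvalue $G(\alpha)/\sin\alpha$ in the $m-1$ orthogonal directions. By 3.A, the first eigenvalue is the larger one. With $t=\cos\alpha>0$ we get
$$0<DV(p)\leq\frac{G'(\alpha)}{t}\,I,\leqno{\hspace{6mm}\bullet_{norm}}$$
$$\det DV(p)=\frac{G'G^{m-1}}{\cos\alpha\,\sin^{m-1}\alpha}=\frac2{t(1+t)} .\leqno{\hspace{6mm}\bullet_{det}}$$

\hd{Proof of 2.B.} We pass from $F_2$ to $F_1$ through the tangent hyperplanes of the cylindrical strip which rounds off $R$.\footnote{Rounding of this kind goes back to Steiner. It is used in [Gr2022] to estimate dihedral angles by integrating the mean curvature across the strips.}

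Let $\eta(s)$, $0\leq s\leq\theta=\theta_R$, be a unit vector which rotates with unit speed from $-\eta_2$ to $\eta_1$ in the $2$-plane normal to $R$. The hyperplane spanned by the directions of $R$ and by $\eta(s)$ has the unit normal $\nu(s)=\eta'(s)$. The component of $\xi$ in this hyperplane is
$$p(s)=a+b(s)\eta(s),\qquad b(s)=\xi\cdot\eta(s),$$
where $a$ is the component of $\xi$ parallel to $R$. Write $|p(s)|=\sin\alpha(s)$. Since $|\xi|=1$,
$$\cos\alpha(s)=|\xi\cdot\nu(s)|=|b'(s)| .$$
The function $f(s)=V(p(s))\cdot\eta(s)$ is continuous, and the quantity to be estimated is $f(\theta)-f(0)$. If $\xi=a$, then $f=0$. Otherwise
$$\xi\cdot\nu(s)=\rho\cos(s-s_0)\qquad\mbox{for some }s_0\mbox{ and some }0<\rho\leq1,$$
and $|p(s)|<1$ for all but finitely many $s$. By the rotational symmetry of $V$, the value $f(s)$ depends on $s$ only through $b(s)$. Hence, by $\bullet_{norm}$,
$$|f'|=\big(DV(p)\eta\cdot\eta\big)\,|b'|\leq G'(\alpha).$$
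Let $d(s)\in[0,\frac\pi2]$ be the distance from $s-s_0$ to $\pi\mathbb Z$. Then $\cos\alpha=\rho\cos d$, so $\alpha\geq d$, and $G'(\alpha)\leq G'(d)$ by concavity.

Since $\theta\leq\pi$, the set $\{s\in[0,\theta]:d(s)\leq r\}$ has length at most $\min(2r,\theta)$ for every $r\geq0$. This is the length of $\{s\in[-\frac\theta2,\frac\theta2]:|s|\leq r\}$. As $G'$ is positive and non-increasing, it follows that
$$f(\theta)-f(0)\leq\int_0^\theta G'(d(s))\,ds\leq\int_{-\theta/2}^{\theta/2}G'(|s|)\,ds=\omega_m(\theta).$$
QED.

\section{Two-Valued Transport, Rays and Parity}

In this section we prove 2.A. Three standard facts are used.

\medskip
$\bullet_{dual}$ {\it Kantorovich duality} [Vi2009, Theorem 5.10]. Let $\sigma$ be the area measure of $S^m$ and let $\mu$ be a compactly supported measure on $\R^{m+1}$ of the same total mass. Then there are a measure $\gamma$ on $\R^{m+1}\times S^m$ with the marginals $\mu$ and $\sigma$, and a continuous function $\psi$ on $S^m$, such that
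$$\varphi(x)=\max_{\zeta\in S^m}\big(x\cdot\zeta-\psi(\zeta)\big)$$
satisfies $\varphi(x)=x\cdot\xi-\psi(\xi)$ for $\gamma$-almost all $(x,\xi)$.

$\bullet_{Alex}$ {\it Alexandrov's theorem} [Vi2009, Theorem 14.25]. The distributional Hessian of a convex function $u$ on $\R^m$ is a measure with values in the positive semidefinite matrices. If $B$ is the density of its absolutely continuous part, then for almost all $x$ the function $u$ is differentiable at $x$, and all subgradients of $u$ at $x+v$ are equal to $\nabla u(x)+B(x)v+o(|v|)$.

$\bullet_{area}$ {\it Area formula} [Fe1969, 3.1.8 and 3.2.3]. If a map $h:E\to\R^{m+1}$ on a compact set $E\subset\R^m$ is differentiable, relative to $E$, at every point, then $|h(E)|\leq\int_E{\rm Jac}\,h$, with equality for injective $h$.

\medskip
Apply $\bullet_{dual}$ to the sum $\mu$ of the area measures of the faces of $Y$. The function $\varphi$ is convex and $1$-Lipschitz, and every maximizing $\zeta$ is a unit subgradient of $\varphi$ at $x$. The measure $\gamma$ is concentrated on the pairs $(x,\xi)$ with $\xi\in\partial\varphi(x)$. Therefore
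\begin{equation}\label{hall}
\mu(K)\leq\sigma\big(\partial\varphi(K)\cap S^m\big)\qquad\mbox{for all compact }K\subset\R^{m+1}.
\end{equation}

\st{4.A. Ray Lemma.} {\sf If $\xi\in\partial\varphi(x)$ and $|\xi|=1$, then $\partial\varphi(x+\tau\xi)=\{\xi\}$ for all $\tau>0$.}

\hd{Proof.} A subgradient $\zeta$ at $x+\tau\xi$ has $|\zeta|\leq1$, and $(\zeta-\xi)\cdot\tau\xi\geq0$ by the monotonicity of $\partial\varphi$. Thus $\zeta\cdot\xi\geq1$, and $\zeta=\xi$. QED.

\st{4.B. Parity Lemma.} {\sf Let $x$ be an interior point of a face $F$ which lies in no other face. If two rays leave $x$ on opposite sides of the hyperplane of $F$, then at least one of them meets a face again.}

\hd{Proof.} The pairing of the sides makes $Y$ an $m$-cycle mod $2$. Its winding number mod $2$, that is, the parity of the number of faces crossed by a generic ray from a given point, is locally constant outside the faces and vanishes near infinity. Near $x$ it takes different values on the two sides of $F$. So along one of our rays it starts with the value $1$ and ends with the value $0$. QED.

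\hd{Proof of 2.A.} Fix the hyperplane $L$ of a face and use the notation $u,p,B,t,\xi_\pm$ of section 2. Let $N(x)$ be the number of faces contained in $L$ which contain $x$, so that $\mu|_L=N\,dx$.

The part of $\mu|_L$ where $t=0$ is sent by $\gamma$ to the equator $\nu^\perp\cap S^m$, which is $\sigma$-null. Hence $t>0$ almost everywhere on $\{N\geq1\}$.

Choose a Borel set $L_0\subset\{N\geq1\}$ of full measure in $\{N\geq1\}$, on which $t>0$ and the conclusion of $\bullet_{Alex}$ holds, and which misses the boundaries of all faces and the hyperplanes of all faces not contained in $L$. On $L_0$ the maps $\xi_\pm$ are differentiable. The map $p\mapsto p\pm t\nu$ from the open unit ball to a hemisphere has Jacobian $1/t$, so both $\xi_\pm$ have the Jacobian
$$J=\frac{\det B}{t},$$
and $\bullet_{area}$ gives
\begin{equation}\label{jac}
\sigma(\xi_\pm(E))\leq\int_EJ\qquad\mbox{for compact }E\subset L_0 .
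\end{equation}
We must show that $J\geq(1+t)/2$ almost everywhere on $L_0$. We cover $L_0$ by finitely many Borel sets of the following three kinds. On each of them it is enough to prove the inequality integrated over an arbitrary compact subset $E$.

\medskip
1. {\it The set where $N\geq2$.} Here (\ref{hall}) and (\ref{jac}) give $2|E|\leq\mu(E)\leq2\int_EJ$. Thus $J\geq1$.

\medskip
2. {\it The set where a specified one of $\xi_+,\xi_-$ is not a subgradient of $\varphi$.} Only the other one contributes to (\ref{hall}). Hence $|E|\leq\int_EJ$, and again $J\geq1$.

\medskip
3. {\it The remaining points,} where $N=1$ and both $\xi_\pm$ are subgradients. By 4.B, one of the two open rays $x+\tau\xi_\pm(x)$, $\tau>0$, meets some face $F'$. Fix the sign and the face $F'$, write $\xi$ for the corresponding map $\xi_+$ or $\xi_-$, and consider the set of those $x$ for which this ray meets this face.

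Since $t>0$, the open ray is disjoint from $L$. So the hyperplane $L'$ of $F'$ differs from $L$, and then $x\notin L'$ by the choice of $L_0$. It follows that the ray meets $L'$ transversally, at a single point
$$y(x)=x+\tau(x)\xi(x)\in F'\setminus L,\qquad\tau(x)>0 .$$
Here $\tau$ is locally a smooth function of $x$ and $\xi(x)$, so $y$ is differentiable relative to $E$.

{\it The map $y$ is injective.} If $y(x)=y(x')$, then $\xi(x)=\xi(x')$ by 4.A. Thus $x$ and $x'$ lie on one line transversal to $L$, and they coincide.

{\it The Jacobian of $y$ is at least $t$.} Let $\Pi$ be the orthogonal projection to $\xi(x)^\perp$. We have $Dy\,v=v+\tau D\xi\,v+d\tau(v)\,\xi$, where $D\xi\,v\perp\xi$. Hence, for $v,v'$ parallel to $L$,
$$(\Pi Dy\,v)\cdot(\Pi v')=\Pi v\cdot\Pi v'+\tau\,(D\xi\,v)\cdot v'=\big((I-p\otimes p+\tau B)v\big)\cdot v' .$$
The restriction of $\Pi$ to the directions of $L$ has Jacobian $|\xi\cdot\nu|=t$. Taking determinants and using $\tau B\geq0$, we get
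$$t\cdot{\rm Jac}\,y\ \geq\ t\cdot|\det(\Pi Dy)|=\det(I-p\otimes p+\tau B)\ \geq\ \det(I-p\otimes p)=t^2 .$$

By $\bullet_{area}$, therefore, $\mu(y(E))\geq\int_Et$. The compact sets $E$ and $y(E)$ are disjoint, and by 4.A the second one has {\it no new subgradients}: $\partial\varphi(y(E))=\xi(E)$. So (\ref{hall}), applied to $K=E\cup y(E)$, and (\ref{jac}) yield
$$\int_E(1+t)\ \leq\ \mu(K)\ \leq\ \sigma(\xi_+(E))+\sigma(\xi_-(E))\ \leq\ 2\int_EJ .$$
QED.

\section{Divergence on the Faces and the Proof of Theorem 1.A}

The gradient of $\varphi$ may jump, both inside the faces and at the ridges. The next lemma shows that the jumps have the favourable sign.

\st{5.A. Face Lemma.} {\sf Let $F\subset\R^m$ be an $m$-dimensional convex polytope with the outward unit normal $\eta$. Let $u$ be a convex $1$-Lipschitz function on $\R^m$ such that $t>0$ and $\det B\geq t(1+t)/2$ almost everywhere on $F$. Then every Borel choice of subgradients $z(x)\in\partial u(x)$, $x\in\partial F$, satisfies}
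$$m|F|\leq\int_{\partial F}V(z)\cdot\eta .$$

\hd{Proof.} By $\bullet_{det}$ and the arithmetic--geometric mean inequality for the eigenvalues of $DV^{1/2}\,B\,DV^{1/2}$,
$${\rm tr}\big(DV(p)B\big)\geq m\big(\det DV(p)\cdot\det B\big)^{1/m}\geq m\qquad\mbox{a.e. on }F .$$

Let $u_\varepsilon$ be $1-\varepsilon$ times the standard mollification of $u$ at the scale $\varepsilon$. It is smooth and convex, and $|\nabla u_\varepsilon|<1$. By Lebesgue differentiation and $\bullet_{Alex}$, we have $\nabla u_\varepsilon\to p$ and $D^2u_\varepsilon\to B$ almost everywhere. Hence the non-negative functions
$${\rm div}\,V(\nabla u_\varepsilon)={\rm tr}\big(DV(\nabla u_\varepsilon)\,D^2u_\varepsilon\big)$$
converge to ${\rm tr}(DV(p)B)$ almost everywhere on $F$. Multiply them by
$$\chi_\delta=\min\big(1,\ \delta^{-1}dist(\cdot,\partial F)\big)$$
and integrate by parts over $F$. Fatou's lemma on one side and dominated convergence on the other give
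\begin{equation}\label{cut}
m\int_F\chi_\delta\ \leq\ -\int_FV(p)\cdot\nabla\chi_\delta
=\int_{\partial F}\frac1\delta\int_0^\delta V\big(p(x-s\eta)\big)\cdot\eta\;ds\,dx+O(\delta).
\end{equation}
The error term comes from the $O(\delta)$-neighbourhood of the $(m-2)$-skeleton of $F$, which has volume $O(\delta^2)$.

For almost every point $x$ of a side $R$ of $F$, the restriction $u|_R$ is differentiable at $x$, and $p(x-s\eta)$ is defined for almost all $s$. Let $p_*$ be a limit point of $p(x-s\eta)$ as $s\to+0$. Both $p_*$ and $z(x)$ belong to $\partial u(x)$, so they have the same component parallel to $R$. By the monotonicity of $\partial u$, we have $p(x-s\eta)\cdot\eta\leq z(x)\cdot\eta$. Thus $z(x)=p_*+c\,\eta$ with $c\geq0$. The interior of a segment joining two points of the closed unit ball lies in the open ball, where $DV>0$. Hence
$$V(p_*)\cdot\eta\leq V(z(x))\cdot\eta .$$
Since $V$ is bounded and continuous, the lemma follows by taking the upper limit in (\ref{cut}) as $\delta\to0$. QED.

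\st{5.B. Conclusion of the Proof of Theorem 1.A.} Both sides of the inequality are homogeneous of degree $m-1$ under dilations, so we may assume that $A(Y)=s_m$. Let $\varphi$ be given by 2.A. Let $\xi(x)$ be a Borel choice of unit subgradients of $\varphi$, for instance the lexicographically first point of the compact set $\partial\varphi(x)\cap S^m$.

For $x\in F$, the component $\xi^F(x)$ of $\xi(x)$ parallel to $F$ is a subgradient of the restriction of $\varphi$ to the hyperplane of $F$. Apply 5.A to every face with $z=\xi^F$, add up, and group the boundary terms by ridges. The two faces at a ridge use {\it the same} unit vector $\xi(x)$, so 2.B applies:
$$m\,s_m=m\sum_F|F|\leq\sum_R\int_R\Big(V(\xi^{F_1})\cdot\eta_1+V(\xi^{F_2})\cdot\eta_2\Big)\leq\sum_R|R|\,\omega_m(\theta_R).$$
QED.

\section{Curved Faces and Related Problems}

If $\det B\geq t$ could be achieved in 2.A, the same proof, with $q(\beta)=\sin\beta$, would give the following.

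\st{6.A. Conjecture.} {\sf Theorem 1.A holds with $\omega_m(\theta)$ replaced by}
$$2\Big(m\int_0^{\theta/2}\sin^{m-1}\beta\,d\beta\Big)^{1/m}.$$

This inequality would be asymptotically sharp for the doubled disc as well as for the sphere.

\hd{On the Dimension.} The assumption $m\geq3$ is used only in 3.A. For $m=2$ one has $G(\alpha)>\alpha$ for small $\alpha>0$, and the argument misses the sharp constant.

\hd{On Smooth Hypersurfaces.} Corollary 1.B does not imply (\ref{mink}) for general smooth $Y$. A strip which rounds off a ridge has only one non-zero principal curvature, so $M(Y)$ does not see the cancellation between principal curvatures of opposite signs which occurs, for instance, on minimal hypersurfaces. On a curved face the divergence of $V(\nabla u)$ contains the normal curvature in the direction of $\nabla u$, and this is not bounded by $|H|$. Thus the following remains open.

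\st{6.B. Question} [FM2026]. Does (\ref{mink}) hold for the boundaries of all smooth bounded domains in $\R^{m+1}$, $m\geq3$, or at least for the mean convex ones?

\section{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

[AFM2022] V. Agostiniani, M. Fogagnolo, L. Mazzieri, {\sl Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022), 51--85.

[Br2021] S. Brendle, {\sl The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

[BE2023] S. Brendle, M. Eichmair, {\sl Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. reine angew. Math. 804 (2023), 1--10.

[Ca2010] P. Castillon, {\sl Submanifolds, isoperimetric inequalities and optimal transportation}, J. Funct. Anal. 259 (2010), 79--103.

[CW2013] S.-Y. A. Chang, Y. Wang, {\sl Inequalities for quermassintegrals on $k$-convex domains}, Adv. Math. 248 (2013), 335--377.

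[DHMT2016] J. Dalphin, A. Henrot, S. Masnou, T. Takahashi, {\sl On the minimization of total mean curvature}, J. Geom. Anal. 26 (2016), 2729--2750.

[Fe1969] H. Federer, {\sl Geometric Measure Theory}, Springer, 1969.

[FM2026] M. Fogagnolo, L. Mazzieri, {\sl A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

[GM2000] W. Gangbo, R. J. McCann, {\sl Shape recognition via Wasserstein distance}, Quart. Appl. Math. 58 (2000), 705--737.

[Gr1986] M. Gromov, {\sl Isoperimetric inequalities in Riemannian manifolds}, appendix to V. Milman, G. Schechtman, Asymptotic Theory of Finite Dimensional Normed Spaces, Lecture Notes in Math. 1200, Springer, 1986.

[Gr2022] M. Gromov, {\sl Convex polytopes, dihedral angles, mean curvature and scalar curvature}, arXiv:2207.13346.

[GL2009] P. Guan, J. Li, {\sl The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

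[LL2026] J. Li, X. Li, {\sl Minkowski inequality for surfaces}, arXiv:2612.06212.

[LW2026] T. Luo, Y. Wei, {\sl Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

[Sa2026] M. Santilli, {\sl The optimal isoperimetric inequality for varifolds}, arXiv:2609.24716.

[SS1994] G. K. Savvidy, R. Schneider, {\sl A lower estimate for the modified Steiner functional}, arXiv:hep-th/9401045.

[Sch2014] R. Schneider, {\sl Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

[Ts2026] R. Tsiamis, {\sl The sharp isoperimetric inequality for varifolds in codimension two}, arXiv:2609.22447.

[Vi2009] C. Villani, {\sl Optimal Transport, Old and New}, Springer, 2009.

}

\end{document}
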